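\documentclass[12pt, oneside]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[scale=0.8]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\| #1\|}
\newcommand{\abs}[1]{| #1 |}
\newcommand{\Int}{\mathbb Z}
\newcommand{\Comp}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\mathrm{T}}

\begin{document}

\title{On Property (C) and the small boundary property: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Small Boundary Property, Almost Normalizers, Uniform Trace Norm}
\subjclass[2020]{46L35, 37B02}

\begin{abstract}
We give a short and elementary proof of the theorem of Elliott and Niu that Property (C), a comparison property implemented by almost normalizers, characterizes the small boundary property. For a pair $\mathrm{C}(X) \subseteq A$, we show that Property (C) implies the small boundary property as soon as no trace gives mass $1/2$ or more to a point of $X$. The two properties are therefore equivalent for all minimal actions, with no Rokhlin property assumed, and for simple AH algebras with diagonal maps.
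\end{abstract}

\maketitle

\section{Introduction}

This note concerns the way in which the small boundary property of a dynamical system $(X, \Gamma)$ is encoded in the inclusion $\mathrm{C}(X) \subseteq \mathrm{C}(X) \rtimes \Gamma$.

The small boundary property (SBP) of \cite{LW} asks for a basis of open sets whose boundaries are null for all invariant measures. For free minimal $\Int$-actions it implies that the crossed product absorbs the Jiang-Su algebra $\mathcal Z$ (\cite{EN-MD0}). The converse was obtained recently in \cite{OAI}, and was extended to other groups in \cite{EN-rc}. Descriptions of the (SBP) in terms of the inclusion and the uniform trace norm were given in \cite{EN-I} and \cite{KLTV}.

In \cite{EN-C}, Elliott and Niu introduced Property (C) for a commutative sub-C*-algebra $D = \mathrm{C}(X)$ of $A$ (Definition \ref{defn-C}). It says that if $f \in D^+$ has smaller rank than $g \in D^+$ at every trace, then $f$ can be moved under $g$ by an almost unitary which almost normalizes $D$ and is a scalar away from the supports of $f$ and $g$. Their main theorem (Theorem 7.3 of \cite{EN-C}) derives the (SBP) from Property (C) when $A$ is simple, $X$ has no isolated points, and two further conditions, Properties (E) and (S), hold. We prove the following stronger statement.

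\begin{thm}[Theorem \ref{main} and Corollary \ref{cor-E}]\label{intro-1}
Let $D = \mathrm{C}(X)$ be a unital sub-C*-algebra of $A$, with $X$ metrizable. Assume that each tracial state of $A$ gives each point of $X$ mass less than $1/2$. If $(D, A)$ has Property (C), then $(D, \tr(A))$ has the (SBP).

The assumption on points holds if $A$ is simple, $X$ has no isolated points, and $(D, A)$ has Property (E).
\end{thm}

So Property (S) is not needed, and Property (E) serves only to exclude large atoms. In the dynamical examples, large atoms are excluded by invariance. This gives Theorem 1.1 and Corollary 7.4 of \cite{EN-C}, without freeness, amenability, the uniform Rokhlin property, or Cuntz comparison of open sets:

\begin{thm}[Corollary \ref{cor-equiv}]\label{intro-2}
Let $A = \mathrm{C}(X) \rtimes \Gamma$, where the action is minimal or has no orbit with fewer than three points, or let $A$ be a simple unital AH algebra with diagonal maps. Let $D$ be the canonical commutative subalgebra. Then $(D, A)$ has Property (C) if, and only if, $(D, \tr(A))$ has the (SBP).
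\end{thm}

The proof in \cite{EN-C}, which is the only one known to us, finds an element of $A$ with a small level set by Property (S), copies its distribution into $D$ by Property (E), and moves the copy into position by a long induction over spectral levels. To apply it, one verifies Property (E) with Rokhlin towers and the Thomsen-Li theorem, and Property (S) with the results of \cite{Vac}.

Our proof rests on the observation that the almost normalizer already carries the required set. Let $U$ and $G$ be open sets with disjoint closures, and let $\sigma$ be a homeomorphism which is the identity outside $U \cup G$ and sends a compact set $K \subseteq U$ into $G$. Then
$$ U \cap \sigma^{-1}(G) = \overline{U} \cap \sigma^{-1}(\overline{G}) $$
is a neighbourhood of $K$ with \emph{empty} boundary. Lemma \ref{key} is the trace norm version of this remark. Its proof consists of one application of Property (C) and one pointwise inequality, and Section \ref{sec-SBP} can be read directly after Definition \ref{defn-C}. The passage from this lemma to null boundaries is the usual nesting of neighbourhoods (cf.~\cite{KS}).

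The implication from the (SBP) to Property (C) is included for completeness (Theorem \ref{converse}), and we claim no new idea for it. It is proved with towers in \cite{EN-C} for free minimal actions of amenable groups, and by a matching argument in \cite{EN-UR} for principal \'etale groupoids. We also use matching: the classical exhaustion argument of ergodic theory (see Lemma 4.3 of \cite{KKP}), made uniform by Dini's theorem as in \cite{Nar}. None of the results quoted above is used in the proofs, which need only textbook measure theory and operator algebra.

\section{Preliminaries and notation}

Throughout, $A$ is a unital C*-algebra with $\tr(A) \neq \varnothing$, and $D = \mathrm{C}(X)$ is a sub-C*-algebra containing $1_A$, where $X$ is compact and metrizable. (Without traces, the conditions studied here are vacuous.)

\subsection{Uniform trace norm}

Each $\tau \in \tr(A)$ induces a probability measure $\mu_\tau$ on $X$, and $\Delta = \{\mu_\tau : \tau \in \tr(A)\}$ is weak* compact. For $f \in D^+$, one has $\mathrm{d}_\tau(f) = \mu_\tau(\{f > 0\})$, and $\overline{fDf}$ consists of the functions vanishing outside $\{f > 0\}$. Put
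$$ \norm{a}_2 = \sup_{\tau \in \tr(A)} \tau(a^*a)^{1/2}, $$
and write $a \approx_\eps b$ for $\norm{a - b}_2 \leq \eps$. We shall use freely that
$$ \norm{xay}_2 \leq \norm{x} \norm{a}_2 \norm{y}, \quad \norm{a^*}_2 = \norm{a}_2, \quad \abs{\tau(a)} \leq \norm{a}_2. $$
Since traces extend normally to $A^{**}$, all of this applies to $A^{**}$, which contains the bounded Borel functions on $X$.

\subsection{The small boundary property}

Denote by $\mathcal B$ the algebra of Borel sets $B \subseteq X$ such that $\mu(\partial B) = 0$ for all $\mu \in \Delta$.

\begin{defn}[\cite{LW}, \cite{EN-I}]
The pair $(D, \tr(A))$ has the (SBP) if every point of $X$ has arbitrarily small neighbourhoods belonging to $\mathcal B$.
\end{defn}

We record three standard facts.
\begin{enumerate}
\item[(B1)] If $B \in \mathcal B$, then $\mu \mapsto \mu(B)$ is continuous on $\Delta$. This is the portmanteau theorem.
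\item[(B2)] If $B \in \mathcal B$, then $1_B$ is a $\norm{\cdot}_2$-limit of continuous functions $\phi$ with $0 \leq \phi \leq 1_B$. Indeed, let $\phi_m \geq 0$ be continuous and increase to $1_{\mathrm{int}(B)}$, and apply Dini's theorem to the functions $\mu \mapsto \int (1_B - \phi_m)\, \mathrm{d}\mu$.
\item[(B3)] Assume the (SBP). If $K \subseteq O$ with $K$ compact and $O$ open, then $K \subseteq B \subseteq \overline{B} \subseteq O$ for some $B \in \mathcal B$. This follows by taking a finite cover of $K$.
\end{enumerate}

\subsection{Crossed products and AH algebras with diagonal maps}

A unitary $v \in A$ with $vDv^* = D$ acts on $X$ by the rule $(v^*av)(x) = a(vx)$, $a \in D$. This action preserves each $\mu \in \Delta$, and $v 1_B v^* = 1_{vB}$ for Borel sets $B$.

\begin{defn}\label{defn-dyn}
The pair $(D, A)$ will be called \emph{dynamical} if there is a group $\Gamma$ of unitaries of $A$ normalizing $D$ such that every $\Gamma$-invariant probability measure on $X$ belongs to $\Delta$. In this case $\Delta$ is exactly the set of invariant probability measures.
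\end{defn}

\begin{example}\label{ex-cross}
Let $A = \mathrm{C}(X) \rtimes \Gamma$ be a full or reduced crossed product by a discrete group, and let $P: A \to D$ be the canonical expectation. For each invariant measure $\mu$, the state $\mu \circ P$ is a trace. So the canonical unitaries make $(D, A)$ dynamical, and the (SBP) of $(D, \tr(A))$ is the (SBP) of $(X, \Gamma)$.
\end{example}

\begin{example}\label{ex-AH}
Let $A = \varinjlim A_i$ be a unital AH algebra with diagonal maps. Thus $A_i = \bigoplus_j \mathrm{M}_{n_{i,j}}(\mathrm{C}(X_{i,j}))$ with the $X_{i,j}$ compact and metrizable, and each component of a connecting map is of the form
$$ (a_j)_j \mapsto \mathrm{diag}(a_{j_1} \circ \lambda_1, \dots, a_{j_m} \circ \lambda_m). $$
Let $D$ be the limit of the diagonal subalgebras. The connecting maps send constant permutation matrices to constant permutation matrices, so these give a group $\Gamma$ of unitaries normalizing $D$. The connecting maps also commute with taking the diagonal part, which gives an expectation $P: A \to D$. If $\mu$ is $\Gamma$-invariant, then $\mu(a e_{kk}) = \mu(a e_{ll})$ for $a \in \mathrm{C}(X_{i,j})$ and the matrix units $e_{kl}$ of that block. Hence $\mu \circ P$ is tracial on every $A_i$, and so on $A$. Therefore $(D, A)$ is dynamical.
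\end{example}

\section{Property (C)}

\begin{defn}[Definition 3.1 of \cite{EN-C}]\label{defn-C}
The pair $(D, A)$ has Property (C) if the following holds. Suppose that $f, g, h \in D$ are positive contractions with $f, g \in \overline{hDh}$ and $\mathrm{d}_\tau(f) < \mathrm{d}_\tau(g)$ for all $\tau \in \tr(A)$. Then, for each $\eps > 0$, some contraction $u \in \overline{hAh} + \Comp 1$ satisfies:
\begin{enumerate}
\item[(C1)] $\norm{ufu^* - y}_2 < \eps$ for some $y \in \overline{gAg}$;
\item[(C2)] for every contraction $a \in D$, both $uau^*$ and $u^*au$ are at $\norm{\cdot}_2$-distance less than $\eps$ from the unit ball of $D$;
\item[(C3)] $\norm{uu^* - 1}_2 < \eps$ and $\norm{u^*u - 1}_2 < \eps$.
\end{enumerate}
\end{defn}

\begin{thm}\label{converse}
If $(D, A)$ is dynamical and $(D, \tr(A))$ has the (SBP), then $(D, A)$ has Property (C).
\end{thm}

\begin{proof}
Invariance under a homeomorphism is a closed condition on the second countable space of probability measures, so some countable subgroup of $\Gamma$ has the same invariant measures as $\Gamma$. We may therefore assume that $\Gamma = \{v_1, v_2, \dots\}$.

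Let $f, g, h, \eps$ be given, and put $\delta = \eps/15$. By (B3), choose $E \in \mathcal B$ with $\{f \geq \delta\} \subseteq E \subseteq \{f > 0\}$. By (B3) and regularity, each $\mu \in \Delta$ satisfies $\mu(E) < \mu(F)$ for some $F \in \mathcal B$ with $\overline{F} \subseteq \{g > 0\}$. By (B1) and compactness, a finite union of such sets, again denoted by $F$, works for all $\mu \in \Delta$.

\emph{Matching.} Put $E_0 = E \setminus F$ and $F_0 = F \setminus E$, and define sets in $\mathcal B$ by
$$ B_n = E_{n-1} \cap v_n^{-1} F_{n-1}, \quad E_n = E_{n-1} \setminus B_n, \quad F_n = F_{n-1} \setminus v_n B_n. $$
Then $v_n E_n \cap F_n = \varnothing$. So, with $E_\infty = \bigcap E_n$ and $F_\infty = \bigcap F_n$, the invariant set $S = \Gamma E_\infty$ is disjoint from $F_\infty$. Also
$$ \mu(F_\infty) - \mu(E_\infty) = \mu(F) - \mu(E) > 0, \quad \mu \in \Delta. $$
If $\mu(S) > 0$ for some $\mu \in \Delta$, then the normalized restriction of $\mu$ to $S$ would be a measure in $\Delta$ vanishing on $F_\infty$, which is impossible. Hence $\mu(E_n)$ decreases to $0$ for each $\mu \in \Delta$. By (B1) and Dini's theorem, there is $n$ with $\norm{1_{E_n}}_2 < \delta$.

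The sets $B_i$ and $v_iB_i$, $1 \leq i \leq n$, are mutually disjoint subsets of $E \cup F$. Let $\sigma$ be the involution of $X$ which equals $v_i$ on $B_i$, equals $v_i^{-1}$ on $v_iB_i$, and fixes all other points. If $x \notin F \cup E_n$, then $\sigma(x) \notin E$. Thus
\begin{equation}\label{moved}
f \circ \sigma < \delta \quad \text{outside } F \cup E_n.
\end{equation}
With $p_i = 1_{B_i}$ and $q_i = v_i p_i v_i^*$, the involution $\sigma$ is implemented in $A^{**}$ by the self-adjoint unitary
$$ s = 1 - \sum_{i=1}^n (p_i + q_i) + \sum_{i=1}^n (v_ip_i + p_iv_i^*) = 1 - \sum_{i=1}^n (1 - v_i) p_i (1 - v_i)^*. $$
That is, for $a \in D$,
$$ sas = a \circ \sigma = a + \sum_{i=1}^n \big( p_i (v_i^* a v_i - a) + q_i (v_i a v_i^* - a) \big). $$

\emph{Smoothing.} By (B2), choose $\phi_i \in D$ with $0 \leq \phi_i \leq p_i$ and $\sum_i \norm{p_i - \phi_i}_2 < \delta$, and put $\phi_i' = v_i \phi_i v_i^*$. Replace $p_i, q_i$ by $\phi_i, \phi_i'$ in the last two formulas:
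$$ u = 1 - \sum_{i=1}^n (1 - v_i) \phi_i (1 - v_i)^*, \quad \tilde{a} = a + \sum_{i=1}^n \big( \phi_i (v_i^* a v_i - a) + \phi_i' (v_i a v_i^* - a) \big). $$
The function $\sum_i (\phi_i + \phi_i')$ is a contraction in $\overline{hDh}$, and $0 \leq 1 - u \leq 2 \sum_i (\phi_i + \phi_i')$. So $u$ is a self-adjoint contraction in $1 + \overline{hAh}$.

Let $a \in D$ be a contraction. Then so is $\tilde a$, because each of its values is a convex combination of values of $a$. Since $u \approx_{4\delta} s$,
$$ uau \approx_{8\delta} sas \approx_{4\delta} \tilde{a}. $$
This proves (C2), and the case $a = 1$ proves (C3). Finally, choose a positive contraction $k \in \overline{gDg}$ equal to $1$ on $F$. By \eqref{moved}, $0 \leq (1-k)(f \circ \sigma) \leq \delta + 1_{E_n}$, and so
$$ ufu \approx_{8\delta} sfs \approx_{2\delta} k\, sfs \approx_{4\delta} k \tilde{f} \in \overline{gAg}. $$
This proves (C1).
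\end{proof}

\section{The existence property and atoms}

This section is needed only for the second assertion of Theorem \ref{intro-1}.

\begin{defn}[Definition 5.1 of \cite{EN-C}]
The pair $(D, A)$ has Property (E) if, given a positive contraction $a \in A$, a finite set $\mathcal F \subseteq \mathrm{C}([0,1])$, and $\eps > 0$, some positive contraction $b \in D$ satisfies $\abs{\tau(\varphi(a)) - \tau(\varphi(b))} < \eps$ for all $\varphi \in \mathcal F$ and $\tau \in \tr(A)$.
\end{defn}

\begin{lem}\label{atoms}
If $A$ is simple and infinite dimensional, and $(D, A)$ has Property (E), then no measure in $\Delta$ has an atom.
\end{lem}

\begin{proof}
Fix $\tau \in \tr(A)$. The finite von Neumann algebra $\pi_\tau(A)''$ has no minimal projection, for otherwise it would have a matrix algebra as a direct summand, and $A$ would have a finite dimensional representation. Hence it contains a positive contraction whose distribution under $\tau$ is Lebesgue measure on $[0,1]$. By the Kaplansky density theorem, the moments of this element are limits of moments of positive contractions of $A$. By Property (E), they are also limits of moments of positive contractions $b_n \in D$. So the measures $\nu_n = (b_n)_* \mu_\tau$ converge weak* to Lebesgue measure.

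Let $x \in X$, and pass to a subsequence so that $b_n(x) \to t$. For every closed interval $I$ with $t$ in its interior, $\mu_\tau(\{x\}) \leq \limsup_n \nu_n(I) \leq \abs{I}$. Thus $\mu_\tau(\{x\}) = 0$.
\end{proof}

\section{The small boundary property}\label{sec-SBP}

We now derive the (SBP) from Property (C). In the proof below, $d$ plays the role of the function which is $1$ on the clopen set $U \cap \sigma^{-1}(G)$ of the introduction and $-1$ on the rest of $U$.

\begin{lem}\label{key}
Assume that $(D, A)$ has Property (C). Let $U, G \subseteq X$ be open sets with disjoint closures such that $\mu(U) < \mu(G)$ for all $\mu \in \Delta$. Then, for any compact set $K \subseteq U$ and any $\eps > 0$, there are a compact set $K'$ and an open set $U'$ such that
$$ K \subseteq \mathrm{int}(K'), \quad K' \subseteq U', \quad \overline{U'} \subseteq U, \quad \text{and} \quad \mu(U' \setminus K') \leq 64 \eps, \quad \mu \in \Delta. $$
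\end{lem}

\begin{proof}
Choose continuous functions $c, e: X \to [-1, 1]$ and $g: X \to [0,1]$ with
$$ c|_K = 1, \quad c|_{X \setminus U} = -1, \qquad e|_U = -1, \quad e|_G = 1, \qquad \{g > 0\} = G. $$
Let $c_+$ and $c_-$ be the positive and negative parts of $c$. Since $c_+$ vanishes outside $U$, Property (C) applies to $f = c_+$, $g$, $h = c_+ + g$, and $\eps$. It gives a contraction $u \in \lambda 1 + \overline{hAh}$, for some $\lambda \in \Comp$. Note that
\begin{equation}\label{scalar}
a u^* = u^* a = \bar{\lambda} a \quad \text{whenever } a \in D \text{ and } ah = 0.
\end{equation}
By (C2), there is a contraction $d \in D$ with $d \approx_\eps u^*eu$. Replacing $d$ by its real part, we may assume that $-1 \leq d \leq 1$. By (C3),
\begin{equation}\label{transport}
1 \pm d \approx_{2\eps} u^*(1 \pm e)u, \qquad 1 - d^2 \approx_{3\eps} u^*u - (u^*eu)^2 \approx_{\eps} u^*(1 - e^2)u.
\end{equation}

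Put
$$ \psi = 2c + d \quad \text{and} \quad z = (1 - \psi^2)_+. $$
Then $\psi \geq 1$ on $K$ and $\psi \leq -1$ outside $U$. In particular, $z$ is a positive contraction vanishing outside $U$. Since $1 - \psi^2 \leq 1 - d^2 + 4(\abs{c} - cd)$, one has
\begin{equation}\label{pointwise}
z^2 = z(1 - \psi^2) \leq z(1 - d^2) + 4 z c_-(1 + d) + 4 z c_+(1 - d).
\end{equation}
Let us estimate the three terms, using \eqref{transport}.

First, $(1 - e^2)h = 0$ and $z(1 - e^2) = 0$, so by \eqref{scalar},
$$ z(1 - d^2) \approx_{4\eps} z u^*(1 - e^2)u = \bar{\lambda} z (1 - e^2) u = 0. $$
Second, $(zc_-)h = 0$ and $z(1 + e) = 0$, so by \eqref{scalar} again,
$$ zc_-(1 + d) \approx_{2\eps} zc_- u^*(1 + e)u = \bar{\lambda} zc_-(1 + e)u = 0. $$
Third, let $y \in \overline{gAg}$ be as in (C1). Since $g(1 - e) = 0$, also $y(1-e) = 0$, and so
$$ c_+(1 - d) \approx_{2\eps} c_+ u^*(1 - e)u \approx_{2\eps} u^*(u c_+ u^*)(1 - e)u \approx_{2\eps} u^* y (1 - e) u = 0. $$
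Applying a trace to \eqref{pointwise} now gives
$$ \tau(z^2) \leq 4\eps + 4 \cdot 2\eps + 4 \cdot 6\eps = 36 \eps, \quad \tau \in \tr(A). $$

Take $K' = \{\psi \geq 1/2\}$ and $U' = \{\psi > -1/2\}$. The three inclusions hold because $\psi \geq 1$ on $K$ and $\psi \leq -1$ outside $U$. On $U' \setminus K'$ one has $z \geq 3/4$, and therefore $\mu_\tau(U' \setminus K') \leq \frac{16}{9} \tau(z^2) \leq 64 \eps$.
\end{proof}

\begin{thm}\label{main}
Assume that $\mu(\{x\}) < 1/2$ for all $x \in X$ and $\mu \in \Delta$. If $(D, A)$ has Property (C), then $(D, \tr(A))$ has the (SBP).
\end{thm}

\begin{proof}
Fix $x \in X$, and let $C_r$ be the closed ball of radius $r$ about $x$ in a compatible metric. The compact sets $\{\mu \in \Delta : \mu(C_r) \geq 1/2\}$ decrease to the empty set as $r$ decreases to $0$, so one of them is empty. For this $r$, put $G = X \setminus C_r$. Every open set $U \subseteq C_{r/2}$ then has closure disjoint from $\overline{G}$, and satisfies $\mu(U) < 1/2 < \mu(G)$ for all $\mu \in \Delta$.

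Let $U_0 \subseteq C_{r/2}$ be any open neighbourhood of $x$, and put $K_0 = \{x\}$. Repeated use of Lemma \ref{key} gives compact sets $K_n$ and open sets $U_n$, $n \geq 1$, with
$$ K_{n-1} \subseteq \mathrm{int}(K_n), \quad K_n \subseteq U_n, \quad \overline{U_n} \subseteq U_{n-1}, \quad \text{and} \quad \mu(U_n \setminus K_n) \leq 1/n, \quad \mu \in \Delta. $$
The set $V = \bigcup_n K_n$ is an open neighbourhood of $x$ contained in every $U_n$. Hence $\partial V \subseteq \overline{U_{n+1}} \setminus K_n \subseteq U_n \setminus K_n$ for all $n$, and $\mu(\partial V) = 0$ for all $\mu \in \Delta$.
\end{proof}

The first corollary is Theorem 7.3 of \cite{EN-C} with Property (S) removed from the hypotheses.

\begin{cor}\label{cor-E}
Assume that $A$ is simple and that $X$ has no isolated points. If $(D, A)$ has Properties (C) and (E), then $(D, \tr(A))$ has the (SBP).
\end{cor}

\begin{proof}
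Since $X$ is infinite, $A$ is infinite dimensional. Apply Lemma \ref{atoms} and Theorem \ref{main}.
\end{proof}

In view of Examples \ref{ex-cross} and \ref{ex-AH}, the second corollary contains Theorem \ref{intro-2}.

\begin{cor}\label{cor-equiv}
Let $(D, A)$ be dynamical, with group $\Gamma$. Assume that every orbit has at least three points, or that the action is minimal, or that $A$ is simple. Then $(D, A)$ has Property (C) if, and only if, $(D, \tr(A))$ has the (SBP).
\end{cor}

\begin{proof}
The (SBP) implies Property (C) by Theorem \ref{converse}.

Conversely, assume Property (C). If every orbit has at least three points, then $\mu(\{x\}) \leq 1/3$ for all $x \in X$ and $\mu \in \Delta$, and Theorem \ref{main} applies. Otherwise there is a finite orbit, and we claim that it is all of $X$. This is clear if the action is minimal. If $A$ is simple, the uniform measure on the orbit comes from a trace of $A$, which is faithful, so this measure has full support. Thus $X$ is finite, and the (SBP) is trivial.
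\end{proof}

\begin{rem}
The bound $1/2$ in Theorem \ref{main} and the number three in Corollary \ref{cor-equiv} cannot be improved. Let $A = \mathrm{M}_2(\mathrm{C}([0,1]))$, and let $D$ be the diagonal subalgebra. This is the crossed product pair for the flip of two copies of $[0,1]$, so all atoms have mass at most $1/2$. If $\mathrm{d}_\tau(f) < \mathrm{d}_\tau(g)$ for all $\tau$, then $g(t)$ has rank two wherever $f(t) \neq 0$. Hence $f \in \overline{gDg}$, and Property (C) holds with $u = 1$. But each point of $X$ is an atom of some measure in $\Delta$. So $\mathcal B$ contains only clopen sets, and the (SBP) fails.
\end{rem}

\end{document}
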